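\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}[conjecture]{Problem}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\sub}[1]{\langle #1\rangle}

\title{The minimum number of cycle lengths in degree-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with $n$ vertices and $2n-2$ edges is called \emph{degree 3-critical} if none of its proper induced subgraphs has minimum degree at least 3. Narins, Pokrovskiy and Szab\'o conjectured that such a graph has at least $3\log_2 n-O(1)$ distinct cycle lengths, which would be best possible. Di Braccio, Katsamaktsis, Ma, Malekshahian and Zhao recently obtained a lower bound of about $0.218\log_2 n$. We prove the conjecture, together with its sharp analogue for higher degrees:
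\begin{itemize}
\item every $n$-vertex degree 3-critical graph has at least $3\log_2 n-O(1)$ distinct cycle lengths;
\item for every $k\ge3$, every $n$-vertex degree $k$-critical graph has at least $(2k-3)\log_{k-1}n-O_k(1)$ distinct cycle lengths, and this is tight up to the additive constant for infinitely many $n$.
\end{itemize}
The proof uses a weighted bound on leaf-to-leaf path lengths in trees, valid for all weights that satisfy the four-point condition.
\end{abstract}

\section{Introduction}

How many different cycle lengths must a sparse graph have? When the average degree is a large constant, strong answers are given by the theorems of Gy\'arf\'as, Koml\'os and Szemer\'edi~\cite{GKS} and of Sudakov and Verstra\"ete~\cite{SV}. A bound on the average degree alone, however, cannot force the number of lengths to grow with the order of the graph. For this one needs further structure, such as a Hamilton cycle~\cite{BGS} or some form of criticality.

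This paper concerns a notion of criticality that goes back to Erd\H{o}s, Faudree, Gy\'arf\'as and Schelp~\cite{EFGS}. An $n$-vertex graph is \emph{degree 3-critical} if it has $2n-2$ edges and every proper induced subgraph has a vertex of degree at most 2. Erd\H{o}s et al.\ found cycles of lengths 3, 4 and 5 in these graphs (for $n\ge5$), as well as a cycle of length at least $\lfloor\log n\rfloor$.\footnote{Logarithms with no indicated base are to base 2.} Bollob\'as and Brightwell~\cite{BB} then showed that there is always a cycle of length at least $4\log n-O(\log\log n)$, and constructed examples with no cycle longer than $4\log n+O(1)$.

It was conjectured in~\cite{EFGS} that every fixed cycle length appears once $n$ is large. Narins, Pokrovskiy and Szab\'o~\cite{NPSz} refuted this with arbitrarily large examples that avoid the length 23. They proposed instead that the total number of lengths is essentially minimized by the graphs of Bollob\'as and Brightwell.

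\begin{conjecture}[{\cite[Conjecture 6.2]{NPSz}}]\label{conj}
The number of distinct cycle lengths in an $n$-vertex degree 3-critical graph is at least $3\log n-O(1)$.
\end{conjecture}

The first bound tending to infinity is due to Di Braccio, Katsamaktsis, Ma, Malekshahian and Zhao~\cite{DKMMZ}, who found $\frac{\log n}{3+\log 3}-O(1)\approx 0.218\log n$ distinct lengths. To our knowledge this was the best bound available. Our first result settles Conjecture~\ref{conj}, including its error term.

\begin{theorem}\label{thm:three}
There is an absolute constant $C$ such that every degree 3-critical graph on $n$ vertices has at least $3\log n-C$ distinct cycle lengths.
\end{theorem}

Following~\cite{BB}, an $n$-vertex graph is \emph{degree $k$-critical} if it has $(k-1)n-\binom k2+1$ edges and every proper induced subgraph has a vertex of degree at most $k-1$. For these graphs the bound in~\cite{DKMMZ} is $\frac{\log n}{3+\log k}-2$. Our second result gives the optimal bound for every $k$, and contains Theorem~\ref{thm:three} as the case $k=3$. In particular, the true coefficient of $\log n$ grows almost linearly with $k$.

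\begin{theorem}\label{thm:main}
For every $k\ge3$ there is a constant $C_k$ such that both of the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every degree $k$-critical graph on $n$ vertices has at least $(2k-3)\log_{k-1}n-C_k$ distinct cycle lengths.
\item For infinitely many $n$, some degree $k$-critical graph on $n$ vertices has at most $(2k-3)\log_{k-1}n+C_k$ distinct cycle lengths.
\end{enumerate}
\end{theorem}

We now outline the proof of the lower bound. Put $r=k-1$. As in~\cite{DKMMZ}, we orient the graph acyclically and look for a large antichain $L$, which is the leaf set of a tree lying above it. Below $L$ we find $r$ disjoint connected sets, called \emph{hubs}, each adjacent to all of $L$. A cycle can then alternate between the $r$ hubs and $r$ disjoint subtrees, and each subtree contributes about $\log_r|L|$ choices of length. This gives $r\log_r|L|-O(1)$ cycle lengths of one parity. A path through only $r-1$ of the subtrees can be closed up inside a clique with either one or two edges, which gives $(r-1)\log_r|L|-O(1)$ lengths of the other parity.

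The set $L$ has size $n/N^{O(1)}$, where $N$ is a parameter that may be polylogarithmic in $n$. The argument so far therefore has an error of order $\log\log n$. To remove it, we show that the paths in the second family can all be taken to have length $\Omega(N)$, while the graph also contains suitable paths of $N^{\Omega(1)}$ shorter lengths. This gain outweighs the loss of $O(\log N)$.

\subsection{Notation}

Throughout, $k\ge3$ is fixed and $r=k-1$. Implicit constants depend only on $k$. The length of a path is its number of edges. If $T$ is a tree, then $T[a,b]$ is the path in $T$ between $a$ and $b$, its length is $d_T(a,b)$, and $T\sub A$ is the smallest subtree containing the vertex set $A$.

A set of integers is \emph{separated} if any two of its elements differ by at least 2. We often use the following fact. If $A_1,\dots,A_s$ are non-empty finite sets of integers, then $A_1+\dots+A_s$ has at least $\sum_i|A_i|-(s-1)$ elements, and if every $A_i$ is separated, then the sum contains a separated set of this size. To see this, start from the smallest elements and increase one summand at a time.

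\subsection{Organization}

Section~\ref{sec:trees} contains the results on weighted trees. In Section~\ref{sec:paths} we orient a degree $k$-critical graph and construct several families of paths in it. We find the hubs and prove Theorem~\ref{thm:main}(i) in Section~\ref{sec:cycles}. The construction for Theorem~\ref{thm:main}(ii) is in Section~\ref{sec:constr}, and Section~\ref{sec:concl} lists some open problems.

\section{Leaf-to-leaf path lengths with weights}\label{sec:trees}

\subsection{Four-point functions}

A \emph{four-point function} on a set $A$ assigns an integer $w(a,b)=w(b,a)$ to each pair of distinct elements of $A$, in such a way that
\begin{equation}\label{eq:four}
w(a,b)+w(c,d)\le\max\{w(a,c)+w(b,d),\ w(a,d)+w(b,c)\}
\end{equation}
for all distinct $a,b,c,d\in A$. The distance in a tree is the classical example~\cite{Bun}. A second example is
\begin{equation}\label{eq:lr}
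w(a,b)=\max\{\lambda(a)+\rho(b),\ \lambda(b)+\rho(a)\}
\end{equation}
for arbitrary $\lambda,\rho\colon A\to\mathbb Z$. Indeed, $(\lambda(a)+\rho(b))+(\lambda(c)+\rho(d))\le w(a,d)+w(b,c)$, and the other cases are symmetric.

For the third example, let $D$ be an acyclic digraph and let $Y$ be a set of sinks of $D$. A \emph{linkage} from a set $B$ to $Y$ consists of $|B|$ vertex-disjoint directed paths that start at the vertices of $B$ and end in $Y$. Its length is its total number of edges. Let $w_D(a,b)$ be the greatest length of a linkage from $\{a,b\}$ to $Y$, with $w_D(a,b)=-\infty$ if there is none or if $a=b$. The next lemma is a special case of the known fact that weighted linkages define a valuated matroid (see~\cite{DW,FO}). We include the short proof.

\begin{lemma}\label{lem:link}
The function $w=w_D$ satisfies~\eqref{eq:four} for all $a,b,c,d\in V(D)$.
\end{lemma}

\begin{proof}
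Order $V(D)$ so that all edges go forwards and $Y$ comes last. We use downward induction on the sum of the positions of $a,b,c,d$. If two of the four vertices coincide, then the left side of~\eqref{eq:four} is $-\infty$ or equals one of the two sums on the right. Otherwise we may assume by symmetry that $a$ is the earliest. If $a\in Y$, then all terms are zero. If $a\notin Y$, then $w(a,v)=1+\max_{a'}w(a',v)$ for every $v$ later than $a$, where $a'$ ranges over the out-neighbours of $a$. We may assume that $w(a,b)$ is finite. Choose $a'$ with $w(a,b)=1+w(a',b)$, apply the induction hypothesis to $a',b,c,d$, and add 1 to both sides.
\end{proof}

\subsection{Finding many lengths}

Let $A$ be a set of leaves of a tree $T$, let $w$ be a four-point function on $A$, and put $f=d_T+w$. Suppose that $a,b,c,d\in A$ are distinct and that $T[a,b]$ and $T[c,d]$ are vertex-disjoint. Then both $d_T(a,c)+d_T(b,d)$ and $d_T(a,d)+d_T(b,c)$ are at least $d_T(a,b)+d_T(c,d)+2$, and so
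\begin{equation}\label{eq:strict}
f(a,b)+f(c,d)+2\le\max\{f(a,c)+f(b,d),\ f(a,d)+f(b,c)\}.
\end{equation}
If in addition $f(a,d)=f(b,d)=f(c,d)$, this becomes
\begin{equation}\label{eq:drop}
f(a,b)+2\le\max\{f(a,c),f(b,c)\}.
\end{equation}

The following lemma extends, up to an additive constant, the bound of~\cite{DKMMZ} on the number of leaf-to-leaf path lengths, which corresponds to $w=0$. As in that paper, we repeatedly pass to a branch in which the largest length is smaller.

\begin{lemma}\label{lem:tree}
Let $T$ be a tree of maximum degree at most $r+1$, let $A$ be a set of at least two leaves, and let $w$ be a four-point function on $A$. Then the values of $f=d_T+w$ include a separated set of size at least $\log_r(|A|/7)$.
\end{lemma}

\begin{proof}
For an integer $t$, let $\nu(t)$ be the largest size of a separated set of values of $f$ that are at most $t$, and let $m=\max_t\nu(t)$. If $t$ is a value of $f$, then $\nu(t-2)\le\nu(t)-1$. For $B\subseteq A$ with $|B|\ge2$, put $\mu(B)=\nu(t)$, where $t$ is the largest value of $f$ on a pair from $B$. Put $\mu(B)=0$ if $|B|=1$.

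Choose $x,x'\in A$ maximizing $f(x,x')$ and root $T$ at $x$, so that every vertex has at most $r$ children. For each value $t$ of $f$, let
\[A_t=\{a\in A\setminus\{x,x'\}:f(a,x)=t\}.\]
Let $B\subseteq A_t$ with $|B|\ge2$. The children of the lowest common ancestor of $B$ divide $B$ into at least two and at most $r$ non-empty \emph{parts}. If $a,b$ lie in one part and $c$ lies in another, then $T[a,b]$ is disjoint from $T[c,x]$. By~\eqref{eq:drop}, every part $B'$ therefore satisfies $\mu(B')\le\mu(B)-1$. It follows by induction that
\begin{equation}\label{eq:mu}
|B|\le r^{\mu(B)}\quad\text{for every non-empty }B\subseteq A_t.
\end{equation}

Now fix $t$ and put $e=m-\nu(t-2)\ge1$. Let $P=T[x,x']$. If $a,b\in A_t$ lie in the same component of $T-V(P)$, then~\eqref{eq:strict} and the choice of $x,x'$ give $f(a,b)+f(x,x')+2\le t+f(x,x')$, that is, $f(a,b)\le t-2$. By~\eqref{eq:mu}, each component contains at most $r^{m-e}$ elements of $A_t$. At most $r-1$ components are attached to any vertex of $P$.

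Let $z_1,z_2,\dots$ be the vertices of $P$, in order from $x$, to which a component meeting $A_t$ is attached. Let $B_i$ be the set of descendants of $z_i$ in $A_t$. Whenever $B_{i+1}$ is defined, it is a part of $B_i$. Thus $B_{e+1}$, if defined, has $\mu(B_{e+1})\le m-e$, and so it has at most $r^{m-e}$ elements. Altogether,
\[|A_t|\le((r-1)e+1)\,r^{m-e}.\]

If $t\le t'-2$ are values of $f$, then $\nu(t'-2)\ge\nu(t)>\nu(t-2)$. Hence each $e$ arises from at most two values $t$, and
\[|A|\le2+2r^m\sum_{e\ge1}\frac{(r-1)e+1}{r^e}=2+2r^m\,\frac{r+1}{r-1}\le7r^m.\qedhere\]
\end{proof}

When the tree is a caterpillar, there are many more values.

\begin{lemma}\label{lem:line}
Let $w$ be a four-point function on a finite set $I$ of integers. If $|i-i'|+w(i,i')$ takes at most $m$ values, then $|I|\le(m+1)^2$.
\end{lemma}

\begin{proof}
Form a tree $T$ from the path on the integers between $\min I$ and $\max I$ by attaching a leaf at each $i\in I$, and identify this leaf with $i$. Then $f=d_T+w$ takes at most $m$ values. Let $x=\min I$, and suppose that $f(\cdot,x)$ is constant on $\{i_1<\dots<i_s\}\subseteq I\setminus\{x\}$. By~\eqref{eq:drop}, the largest value of $f$ on pairs from $\{i_t,\dots,i_s\}$ strictly decreases as $t$ runs from 1 to $s-1$. Hence $s\le m+1$, and $|I|\le1+m(m+1)$.
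\end{proof}

We also need a standard way of splitting a tree.

\begin{lemma}\label{lem:split}
Let $A$ and $B$ be sets of leaves of a tree $T$, not necessarily disjoint, with $|A|\ge3$.
\begin{enumerate}[label=(\roman*)]
\item There are a non-leaf vertex $c$ and sets $A'\subseteq A$, $B'\subseteq B$ with $|A'|\ge|A|/3$ and $|B'|\ge|B|/2$ such that no component of $T-c$ meets both $A'$ and $B'$.
\item If $T$ has maximum degree at most $r+1$, then there are $A'\subseteq A$, $B'\subseteq B$ with $|A'|\ge|A|/(r+1)$ and $|B'|\ge|B|/2$ such that $T\sub{A'}$ and $T\sub{B'}$ are vertex-disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c$ so that every component of $T-c$ contains at most half of $A$. As $|A|\ge3$, the vertex $c$ is not a leaf. For (i), divide the components into two sides, each containing at least a third of $A$. For (ii), let one side be a component containing at least $|A|/(r+1)$ elements of $A$, and let the other side be the rest of $T$. In both cases, take $B'$ from a side containing at least half of $B$, and take $A'$ from the other side.
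\end{proof}

\section{Paths in degree $k$-critical graphs}\label{sec:paths}

In this section and the next, $G$ is a degree $k$-critical graph on $n$ vertices, $n$ is sufficiently large in terms of $k$, and $M$ is the number of distinct cycle lengths in $G$.

\subsection{The orientation}

We recall the vertex ordering from~\cite{EFGS,DKMMZ}. For $i=1,\dots,n$, let $x_i$ be a vertex of minimum degree in $G-\{x_1,\dots,x_{i-1}\}$. By criticality, $x_i$ has at most $\min\{r,n-i\}$ later neighbours for $i\ge2$. Also $x_1$ has degree at most $r+1$, since otherwise $G-x_1$ would have minimum degree at least $k$. These bounds add up to $rn-\binom{r+1}2+1=|E(G)|$, so all of them are equalities. In particular, the last $r+1$ vertices form a clique $K$. Moreover, $G$ has minimum degree $r+1$, so every vertex other than $x_1$ has an earlier neighbour.

Direct every edge not inside $K$ from its earlier end to its later end, and leave the edges inside $K$ undirected. In the resulting acyclic digraph, $K$ is the set of sinks, $x_1$ has out-degree $r+1$, and every other vertex outside $K$ has out-degree $r$. Paths in $G$ may use edges in either direction unless we call them directed.

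The \emph{height} $h(v)$ is the greatest length of a directed path starting at $v$. It strictly decreases along directed edges. Let $V_j$ be the set of vertices of height $j$, so that $V_0=K$, and let $V_{\le j}=V_0\cup\dots\cup V_j$. Put $H=h(x_1)$.

Join each vertex outside $K\cup\{x_1\}$ to one of its in-neighbours. This gives a spanning tree $S$ of $G-K$, directed away from $x_1$ and of maximum degree at most $r+1$. Its depth is less than $H$, so
\begin{equation}\label{eq:H}
H=\Omega(\log n).
\end{equation}
If $j\ge1$ and $A\subseteq V_j$ has at least two elements, then $S\sub A$ has leaf set $A$, and all its other vertices have height greater than $j$. We use this repeatedly to see that paths are disjoint.

A \emph{$K$-path} is a path of length at least 2 that has both ends in $K$ and misses at least one vertex of $K$. A $K$-path of length $\ell$ extends to cycles of lengths $\ell+1$ and $\ell+2$. Consequently,
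\begin{equation}\label{eq:parity}
\text{a separated set of $m$ lengths of $K$-paths gives $m$ odd and $m$ even cycle lengths.}
\end{equation}

\begin{lemma}\label{lem:fan}
Every non-empty set $B$ of at most $r$ vertices has a linkage to $K$ of length at least $\max_{b\in B}h(b)$.
\end{lemma}

\begin{proof}
We use downward induction on the position of the earliest vertex $b$ of $B$. If $b\in K$, then $B\subseteq K$ and there is nothing to prove. Otherwise $b$ has an out-neighbour $b'\notin B$, and we choose it of height $h(b)-1$ if possible. The set $B'=(B\setminus\{b\})\cup\{b'\}$ contains a vertex of height $h(b)-1$ in any case, so its maximum height is at most one less than that of $B$. Take the linkage from $B'$ given by induction, which avoids $b$, and add the edge $bb'$.
\end{proof}

Given $a\notin K$, apply Lemma~\ref{lem:fan} to $r$ out-neighbours of $a$, one of which has height $h(a)-1$. We obtain $r$ directed paths from $a$ to $K$, disjoint apart from $a$, of total length at least $h(a)$. We fix such a system of paths and call it the \emph{fan} $F_a$.

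\subsection{Paths of restricted length}

Here we show that there are polynomially many short $K$-path lengths. The sequence of overlapping detours in Step~2 below is a \emph{vine} in the sense of~\cite{BL}. Vines were applied to degree-critical graphs in~\cite{BB,DKMMZ}.

\begin{proposition}\label{prop:short}
For every integer $N$ with $1\le N\le H$, there are $K$-paths of $\Omega(N^{1/8})$ distinct lengths, all at most $4N$. In particular, $H=O(M^8)$.
\end{proposition}

\begin{proof}
Let $m$ be the number of lengths at most $4N$ of $K$-paths. Let $w(a,b)$ be the greatest length of a linkage from $\{a,b\}$ to $K$. By Lemmas~\ref{lem:link} and~\ref{lem:fan}, this is a four-point function on $V(G)$, and clearly $w(a,b)\le h(a)+h(b)$.

Take a directed path $P=v_Nv_{N-1}\dots v_0$ with $h(v_i)=i$. For $1\le i\le N$, let $u_i\ne v_{i-1}$ be an out-neighbour of $v_i$. Let $\sigma(i)$ be the least $t\ge0$ such that none of $v_t,\dots,v_N$ is reachable from $u_i$ by a directed path (possibly of length zero). Since $h(u_i)\le i-1$ and $u_i\neq v_{i-1}$, we have $\sigma(i)\le i-1$. If $\sigma(i)\ge1$, let $E_i$ be a directed path from $v_i$ to $v_{\sigma(i)-1}$ that begins with the edge $v_iu_i$. Its internal vertices have heights between $\sigma(i)$ and $i-1$, and they avoid $P$ by the definition of $\sigma(i)$.

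\case{Step 1.} \emph{For every $t\ge0$, the set $I_t=\{i:\sigma(i)\le t<i\}$ has size at most $\beta:=m(m+1)^2$.}

For $i\in I_t$, the path $v_tv_{t+1}\dots v_iu_i$ and a longest linkage from $\{v_t,u_i\}$ form a $K$-path of length $i-t+1+w(v_t,u_i)\le2N$. Hence any given vertex equals $u_i$ for at most $m$ indices $i\in I_t$. Choose $I\subseteq I_t$ with $|I|\ge|I_t|/m$ on which the $u_i$ are distinct. For distinct $i,i'\in I$, every linkage from $\{u_i,u_{i'}\}$ avoids $v_t,\dots,v_N$. So there is a $K$-path of length $|i-i'|+2+w(u_i,u_{i'})\le2N$. Lemma~\ref{lem:line} now gives $|I|\le(m+1)^2$.

\case{Step 2.} \emph{Some index $i^*$ satisfies $i^*-\sigma(i^*)\ge N/m$.}

For $1\le i\le N$, the number $\psi(i)=2+w(v_{i-1},u_i)\le2N$ is the length of a $K$-path through $v_i$. Suppose that $t=\sigma(i)\ge1$. A longest linkage from $\{v_{t-1},u_t\}$ uses only vertices of height less than $t$. Extend it backwards along $E_i$ to $u_i$, and along $u_tv_t\dots v_{i-1}$ to $v_{i-1}$. The result is a longer linkage from $\{v_{i-1},u_i\}$, so $\psi(i)>\psi(t)$. Thus the decreasing sequence $N,\sigma(N),\sigma(\sigma(N)),\dots$ reaches 0 in at most $m$ steps, and one of the steps has size at least $N/m$.

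\case{Step 3.} \emph{Put $\ell=\beta^2+\beta+1$ and let $0\le t\le N-\ell$. There is a path from $v_{t+\ell}$ to $v_t$ whose length is different from $\ell$ and at most $\ell+2$, and whose internal vertices have heights strictly between $t$ and $t+\ell$ and can all reach $v_t$ by a directed path.}

By Step 1, at most $\beta$ of the indices $t+1,\dots,t+\ell$ lie in $I_t$, and at most $\beta^2$ of them are mapped into $I_t$ by $\sigma$. So there is an index $i\le t+\ell$ such that $i'=\sigma(i)>t$ and $\sigma(i')>t$. Each of $E_i$ and $E_{i'}$ is at most as long as the segment of $P$ with the same ends. If one of them is shorter, use it in place of that segment. Otherwise follow $P$ from $v_{t+\ell}$ to $v_i$, then $E_i$ to $v_{i'-1}$, then the edge $v_{i'-1}v_{i'}$, then $E_{i'}$, and finally $P$ to $v_t$. The internal vertices of $E_i$ have height at least $i'$ and those of $E_{i'}$ have height less than $i'$, so this is a path. Its length is $\ell+2$.

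\medskip
To finish, put $t^*=\sigma(i^*)$ and suppose that $i^*-t^*\ge m\ell$. Then $P[v_{i^*},v_{t^*}]$ contains $m$ edge-disjoint segments of length $\ell$. Each of them may independently be kept or replaced by the path from Step 3. This gives paths from $v_{i^*}$ to $v_{t^*}$ of at least $m+1$ distinct lengths, and every vertex on these paths can reach $v_{t^*}$. In a fixed linkage from $\{v_{t^*},u_{i^*}\}$ to $K$, no vertex other than $v_{t^*}$ can reach $v_{t^*}$. Adding this linkage and the edge $v_{i^*}u_{i^*}$, we obtain $K$-paths of $m+1$ distinct lengths, all at most $2N+2m\le4N$. This is a contradiction. Hence $N/m<m\ell$, and so $N=O(m^8)$. The last assertion follows by taking $N=H$, as $m\le M$.
\end{proof}

\subsection{Paths through a level}

We next turn Lemma~\ref{lem:tree} into two statements about $G$. The first produces long paths between two given vertices.

\begin{lemma}\label{lem:bundle}
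Let $j\ge1$ and $A\subseteq V_j$ with $|A|\ge2$, and let $p,q$ be distinct vertices of height less than $j$. Suppose that every $a\in A$ has directed paths to $p$ and to $q$, disjoint apart from $a$, of total length at least $\ell$. Let $D$ be the union of all these paths. Then $S\sub A\cup D$ contains paths from $p$ to $q$, each of length at least $\ell$, whose lengths form a separated set of size at least $\log_r(|A|/7)$.
\end{lemma}

\begin{proof}
Both $p$ and $q$ are sinks of $D$. Define $w=w_D$ using linkages to $\{p,q\}$. Let $a,b\in A$ be distinct, and let $a_1,a_2$ and $b_1,b_2$ be the second vertices of their paths. Then $w(a_1,a_2)$ and $w(b_1,b_2)$ are at least $\ell-2$. By Lemma~\ref{lem:link}, $w(a_s,b_t)\ge\ell-2$ for some $s,t\in\{1,2\}$, and hence $w(a,b)\ge\ell$. So $w$ is a four-point function on $A$. A longest linkage from $\{a,b\}$, together with $S[a,b]$, forms a path from $p$ to $q$ of length $d_S(a,b)+w(a,b)$. Now apply Lemma~\ref{lem:tree} to $S\sub A$.
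\end{proof}

The second statement joins several subtrees of $S$ in series. A \emph{hub} for $A\subseteq V_j$ is a set $Y\subseteq V_{\le j}\setminus A$ such that $G[Y]$ is connected and every vertex of $A$ has a neighbour in $Y$.

\begin{lemma}\label{lem:series}
Let $j\ge1$ and $1\le s\le r$, and let $A\subseteq V_j$ be sufficiently large in terms of $k$.
\begin{enumerate}[label=(\roman*)]
\item If $s\ge2$ and $A$ has pairwise disjoint hubs $Y_1,\dots,Y_s$, then $G$ has at least $s\log_r|A|-O(1)$ distinct cycle lengths of the same parity.
\item Let $Y_0,\dots,Y_s\subseteq V_{\le j}\setminus A$ be pairwise disjoint, where $Y_1,\dots,Y_{s-1}$ are hubs for $A$. For each $a\in A$, let $Q_a$ and $Q'_a$ be paths starting at $a$ whose other vertices lie in $Y_0$ and in $Y_s$, respectively. Then there are at least $s\log_r|A|-O(1)$ paths with distinct lengths of the same parity, each consisting of some $Q_a$, some $Q'_b$, and a path from $a$ to $b$ with all its vertices in $V(S\sub A)\cup Y_1\cup\dots\cup Y_{s-1}$.
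\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together, reading indices modulo $s$ in part (i). By repeated use of Lemma~\ref{lem:split}(ii), choose $A_1,\dots,A_s\subseteq A$ of size $\Omega(|A|)$ such that the trees $S\sub{A_t}$ are pairwise disjoint.

For each hub $Y_t$ in turn, take a spanning tree of $G[Y_t]$ and attach the vertices of $A$ to it as leaves. Apply Lemma~\ref{lem:split}(i) to $A_t$ and $A_{t+1}$ in this tree. After shrinking these two sets by constant factors, we obtain $c_t\in Y_t$ such that the tree paths from $A_t$ to $c_t$ meet the tree paths from $A_{t+1}$ to $c_t$ only in $c_t$.

For $a\in A_t$, let its \emph{left path} be its tree path to $c_{t-1}$, and let its \emph{right path} be its tree path to $c_t$. In part (ii), the left path of $a\in A_1$ is $Q_a$ instead, and the right path of $a\in A_s$ is $Q'_a$. Denote the lengths of the left and right paths by $\lambda(a)$ and $\rho(a)$. Shrinking each $A_t$ by a further factor of at most 4, we may assume that $\lambda(a)+d_S(x_1,a)$ and $\rho(a)+d_S(x_1,a)$ each have constant parity on $A_t$.

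For distinct $a,b\in A_t$, the left path of $a$, the path $S[a,b]$ and the right path of $b$ form a path of length $\lambda(a)+d_S(a,b)+\rho(b)$. The parity of this length depends only on $t$. By Lemma~\ref{lem:tree}, applied with the function~\eqref{eq:lr}, these paths have at least $\log_r|A|-O(1)$ distinct lengths. Any choice of one such path for each $t$ concatenates to a cycle in part (i), and to a path of the required form in part (ii). Adding the $s$ sets of lengths completes the proof.
\end{proof}

\section{Cycles in degree $k$-critical graphs}\label{sec:cycles}

\subsection{Finding the hubs}

We split off the hubs one at a time, using the lemma below. Its proof uses a linear order of the kind familiar from $st$-numberings~\cite{LEC} and from independent branchings in acyclic digraphs~\cite{Huck}. The resulting trade-off between a long path and a large cut is in the spirit of Wu's inequality for 2-connected graphs~\cite{Wu}.

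\begin{lemma}\label{lem:peel}
Let $j\ge1$ and $s\ge2$. Let $W\subseteq V_{\le j}$ be such that every vertex of $W\setminus K$ has at least $s$ out-neighbours in $W$, and let $A\subseteq W\cap V_j$ be non-empty. Then there are an integer $i$ with $1\le i\le(M+1)^2$, a partition $W=X\cup W'$, and a set $A'\subseteq A\cap W'$ with $|A'|\ge|A|/(ri(i+1))$, such that
\begin{enumerate}[label=(\alph*)]
\item every vertex of $W'\setminus K$ has at least $s-1$ out-neighbours in $W'$;
\item every vertex of $A'\cup(X\setminus K)$ has an out-neighbour in $X$;
\item every $a\in A'$ is joined to $K$ by a path of length at least $i$ that meets $K$ only in its end and has all its vertices other than $a$ in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build a linear order $\prec$ on $W$. Order $W\cap K$ arbitrarily, and insert the remaining vertices in order of increasing height. When $v$ is inserted, let $g(v)$ be its $\prec$-smallest out-neighbour in $W$, and place $v$ immediately after $g(v)$. Thus
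\[g(v)\prec v\prec u\quad\text{for every out-neighbour }u\in W\setminus\{g(v)\}\text{ of }v.\]
As $s\ge2$, every vertex of $W\setminus K$ lies between two vertices of $W\cap K$. Hence some $A_0\subseteq A$ with $|A_0|\ge|A|/r$ lies in a single gap between consecutive vertices of $W\cap K$.

Call a path in $G[W]$ \emph{increasing} if its vertices increase in $\prec$; the directions of its edges are irrelevant. Let $\theta(v)$ be the greatest number of vertices of $A_0$ on an increasing path ending at $v$. If $u\prec v$ are adjacent, then $\theta(u)\le\theta(v)$, and the inequality is strict when $v\in A_0$. Since $\sum_{i\ge1}\frac1{i(i+1)}=1$, there is $i\ge1$ such that $A'=\{a\in A_0:\theta(a)=i\}$ has size at least $|A_0|/(i(i+1))$. Put
\[X=\{v\in W:\theta(v)<i\},\qquad W'=W\setminus X.\]

If $v\in W'\setminus K$, then all its out-neighbours in $W$ other than $g(v)$ lie in $W'$. If $v\in A'\cup(X\setminus K)$, then $g(v)\in X$. This proves (a) and (b). For (c), take an increasing path that starts at some $v\in A_0$, ends at $a$, and contains $i$ vertices of $A_0$. It stays inside the chosen gap, so it avoids $K$. Extend it backwards through $g(v),g(g(v)),\dots$ until it reaches $K$. The extended path $Q$ is still increasing, so all its vertices other than $a$ lie in $X$. Its length is at least $i$.

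It remains to bound $i$. For distinct $b,b'\in V(Q)\cap A_0$, the union of $Q[b,b']$ and $S[b,b']$ is a cycle, because $V(Q)\subseteq V_{\le j}$. Identify these $i$ vertices with their positions along $Q$. Lemma~\ref{lem:line}, applied with $w=d_S$, gives $i\le(M+1)^2$.
\end{proof}

\begin{proposition}\label{prop:hubs}
There are integers $N\ge j\ge1$ with $N=O(M^8)$, a set $L\subseteq V_j$ with $|L|=\Omega(n/N^{2r})$, pairwise disjoint sets $X_1,\dots,X_r\subseteq V_{\le j}\setminus L$, and vertices $y_s\in X_s\cap K$ for $1\le s\le r$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each $s$ there is a tree $T_s$ with vertices in $L\cup X_s$ that is a union of directed paths to $y_s$, one from each vertex of $L$.
\item If $N>j$, then every $a\in L$ is joined to $K$ by a path $Q_a$ of length at least $N$ that meets $K$ only in its end and has all its vertices other than $a$ in $X_1$.
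\end{enumerate}
\end{proposition}

\begin{proof}
Choose $j\ge1$ with $|V_j|\ge(n-r-1)/(j(j+1))$. Starting from $W=V_{\le j}$, $A=V_j$ and $s=r$, apply Lemma~\ref{lem:peel} a total of $r-1$ times, each time replacing $(W,A,s)$ by $(W',A',s-1)$. Let $X_1,\dots,X_{r-1}$ and $i_1,\dots,i_{r-1}$ be the sets and integers produced. Let $L$ be the final set $A$, and let $X_r$ be the final set $W$ with $L$ removed. Put $N=\max\{j,i_1,\dots,i_{r-1}\}$. Then $|L|=\Omega(n/N^{2r})$. Also $N=O(M^8)$, since $j\le H=O(M^8)$ by Proposition~\ref{prop:short}.

For each $s\le r$, every vertex of $L\cup(X_s\setminus K)$ has an out-neighbour in $X_s$. For $s=r$ this holds because no such out-neighbour lies in $V_j$. Fix one such out-neighbour for each vertex. Following these choices from $a\in L$ leads to a vertex of $X_s\cap K$. After shrinking $L$ by a constant factor, we may assume that for each $s$ this vertex $y_s$ does not depend on $a$. This gives (a). If $N>j$, then $N=i_s$ for some $s$, and (b) follows from Lemma~\ref{lem:peel}(c) after relabelling.
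\end{proof}

We fix these objects for the rest of the section. The vertices of $L$ are leaves of each $T_s$, and $T_s$ meets $K$ only in $y_s$. The sets $V(T_s)\setminus L$ are pairwise disjoint hubs for $L$.

\subsection{Finding many long paths}

The next proposition is the key to the constant error term. A reader interested only in Theorem~\ref{thm:three} can skip Case~3 of its proof.

\begin{proposition}\label{prop:long}
Suppose that $M\le(2r-1)\log_rn$. Then there are $K$-paths, each of length at least $N/(2r)$, whose lengths form a separated set of size at least $(r-1)\log_rn-O(\log(2N))$.
\end{proposition}

\begin{proof}
We have $N=O(\log^8n)$. Every subset of $L$ chosen below has size at least $n/(2N)^{O(1)}$. It is therefore large enough for the earlier lemmas, and the base-$r$ logarithm of its size is $\log_rn-O(\log(2N))$.

\case{Case 1:} $N>j$.

Apply Lemma~\ref{lem:series}(ii) to $L$ with $s=r-1$, $Y_0=X_1$ and $Y_t=V(T_{t+1})\setminus L$ for $1\le t\le r-1$. Use the paths $Q_a$ from Proposition~\ref{prop:hubs}(b) and $Q'_a=T_r[a,y_r]$. Each resulting path has both ends in $K$, contains at most $r$ vertices of $K$, and has length at least $N$. The lengths have the same parity, so they form a separated set.

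\case{Case 2:} $N=j$ and $r=2$.

For at least a third of the vertices $a\in L$, the two paths of the fan $F_a$ end in the same pair $\{p,q\}\subseteq K$. Apply Lemma~\ref{lem:bundle} to these vertices with $\ell=j$. The resulting paths meet $K$ only in $p$ and $q$, so they are $K$-paths.

\case{Case 3:} $N=j$ and $r\ge3$.

Here we must combine the long fans with the hubs, although they may intersect. We first find small pieces of the hubs that many of the fans avoid.

Give each vertex $v$ of height less than $j$ a weight equal to the proportion of $a\in L$ with $v\in V(F_a)$, and give weight zero to the vertices of $L$. The total weight is at most $rj$. Root $T_s$ at $y_s$, and let $C_s$ consist of $y_s$ and all vertices whose subtree in $T_s$ has weight more than $1/(4r)$. Then $C_s$ spans a subtree of $T_s$ that contains the root and avoids $L$. This subtree has $O(j)$ leaves and depth less than $j$, so $|C_s|=O(j^2)$.

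Each component of $T_s-C_s$ has weight at most $1/(4r)$. For each $u\in C_s$, divide the components attached to $u$ into groups of weight at most $1/(2r)$, all but at most one of which have weight more than $1/(4r)$. There are $O(j^2)$ groups in $T_s$, and they cover $L$. By the pigeonhole principle we can choose one group in each $T_s$, with vertex set $R_s$ and attached at $u_s\in C_s$, such that
\[A=L\cap R_1\cap\dots\cap R_r\quad\text{has size }\Omega(|L|/j^{2r}).\]
The set $R=(R_1\cup\dots\cup R_r)\setminus L$ has weight at most $1/2$. So the set $B$ of those $b\in L$ whose fan avoids $R$ has size at least $|L|/2$. By Lemma~\ref{lem:split}(ii), we may shrink $A$ and $B$ by constant factors so that $S\sub A$ and $S\sub B$ are disjoint.

Put $U=\{u_1,\dots,u_r\}$. The sets $(R_s\setminus L)\cup\{u_s\}$ are disjoint hubs for $A$. Hence Lemma~\ref{lem:series}(ii) gives the following.
\begin{quote}
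Let $U'\subseteq U$ and let $u,u'\in U'$ be distinct. There are paths from $u$ to $u'$, with all vertices in $V(S\sub A)\cup R\cup U'$, whose lengths form a separated set of size at least $(|U'|-1)\log_r|A|-O(1)$.
\end{quote}
We call these paths \emph{tours on $U'$}.

Let $P_s=T_s[u_s,y_s]$, and let $z$ be the vertex of $K\setminus\{y_1,\dots,y_r\}$. Put $Z=\{z\}\cup V(P_1)\cup\dots\cup V(P_r)$. Then $K\cup U\subseteq Z$, $Z\cap R=\emptyset$ and $|Z|\le rj+1$. For $b\in B$, cut each path of $F_b$ at its first vertex in $Z$. This divides $F_b$ into an \emph{upper part} and a \emph{lower part}. After shrinking $B$ by a factor of $O(j^r)$, we may assume that all upper parts end in the same set $Z^*\subseteq Z$ of $r$ vertices. We may also assume that either all upper parts or all lower parts have total length at least $j/2$.

Given two vertices $p,q\in Z^*$, Lemma~\ref{lem:bundle} applied to the upper parts yields paths from $p$ to $q$ whose lengths form a separated set of size at least $\log_r|B|-O(1)$. These paths meet $Z$ only in $p$ and $q$, and they avoid $R$ and $S\sub A$. We extend them to $K$-paths as follows.

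Name the two vertices so that $p\in V(P_s)$ for some $s$ and $q\notin V(P_s[u_s,p])$, which is always possible. If $q\ne z$, let $t$ be the index with $q\in V(P_t)$. If $q=z$, let $t$ be any index other than $s$. As $r\ge3$, we can choose an index $s'\notin\{s,t\}$. Put
\[
U'=\begin{cases}U\setminus\{u_t\}&\text{if $q=u_t$, or if $q=z$ and $u_t=y_t$,}\\ U&\text{otherwise.}\end{cases}
\]
Note that $u_s,u_{s'}\in U'$. At the end $q$, add $P_t[q,y_t]$, or nothing if $q=z$. At the end $p$, add $P_s[p,u_s]$, then a tour on $U'$ from $u_s$ to $u_{s'}$, and then $P_{s'}$. The result is a path with both ends in $K$. It misses $z$ if $q\ne z$, and it misses $y_t$ if $q=z$, so it is a $K$-path. The path from $p$ to $q$ and the tour can be chosen independently. We therefore obtain a separated set of at least
\begin{equation}\label{eq:ext}
|U'|\log_rn-O(\log(2N))
\end{equation}
lengths of $K$-paths, where $|U'|\ge r-1$. There are now three subcases.

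\case{Case 3.1:} The upper parts have total length at least $j/2$.

Each upper part contains a path of length at least $j/(2r)$. After shrinking $B$ by a factor of at most $r$, we may assume that these paths all end at the same vertex of $Z^*$. Choose $\{p,q\}$ to contain this vertex, and use Lemma~\ref{lem:bundle} with $\ell=j/(2r)$. All the $K$-paths counted in~\eqref{eq:ext} then have length at least $N/(2r)$, as required.

\case{Case 3.2:} The lower parts have total length at least $j/2$, and $Z^*=U$.

The lower part of any one fan $F_b$ with $b\in B$ is a linkage from $U$ to $K$ that avoids $R$ and $S\sub A$. One of its paths has length at least $j/(2r)$. Join this path to another path of the linkage by a tour on $U$. Every vertex of $K$ on the resulting path belongs to the linkage, which contains only $r$ vertices of $K$. So we obtain $K$-paths of length at least $N/(2r)$, whose lengths form a separated set of size at least $(r-1)\log_r|A|-O(1)$.

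\case{Case 3.3:} The lower parts have total length at least $j/2$, and $Z^*\ne U$.

We claim that the extension above can be made with $U'=U$. Suppose first that $Z^*$ has a vertex outside $U\cup\{z\}$. As $r\ge3$, we can pair it with another vertex of $Z^*\setminus\{z\}$. If the two lie on different paths $P_s$, call the first one $q$. If they lie on the same $P_s$, let $q$ be the one further from $u_s$. Either way $q\notin U\cup\{z\}$, so $U'=U$.

Otherwise $Z^*$ consists of $z$ and $r-1\ge2$ vertices of $U$. Since the lower parts have positive length, some $u_t\in Z^*$ is not in $K$. Take $q=z$ and this index $t$, and let $p$ be another vertex of $Z^*\cap U$. Again $U'=U$, which proves the claim.

Now~\eqref{eq:ext} and~\eqref{eq:parity} give $M\ge2r\log_rn-O(\log\log n)$. For large $n$ this contradicts our assumption on $M$, so this subcase does not occur.
\end{proof}

We can now prove the lower bound.

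\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Note that $2k-3=2r-1$. We may assume that $n$ is large, by adjusting $C_k$, and that $M\le(2r-1)\log_rn$. Then $N=O(\log^8n)$. Lemma~\ref{lem:series}(i), applied to $L$ and the hubs $V(T_s)\setminus L$, gives at least
\begin{equation}\label{eq:first}
r\log_rn-O(\log(2N))
\end{equation}
cycle lengths of the same parity.

Let $\Lambda$ be the separated set of $K$-path lengths given by Proposition~\ref{prop:long}. Suppose that $N\ge16r$, and put $N'=\min\{H,\lfloor N/(8r)\rfloor-1\}\ge1$. By~\eqref{eq:H} we have $N=O(H^8)$, and so $N'=\Omega(N^{1/8})$. Proposition~\ref{prop:short} gives $K$-paths of $\Omega(N^{1/64})$ distinct lengths, all at most $4N'\le N/(2r)-4$. Adding every second one of these lengths to $\Lambda$ keeps it separated. Hence, for some constants $c,C>0$ depending only on $k$, there is a separated set of at least
\begin{equation}\label{eq:second}
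(r-1)\log_rn+cN^{1/64}-C\log(2N)
\end{equation}
lengths of $K$-paths. If $N<16r$, the same bound holds for $\Lambda$ itself once $C$ is large enough.

By~\eqref{eq:parity}, the graph $G$ has at least~\eqref{eq:second} cycle lengths of each parity, and in particular of the parity not used in~\eqref{eq:first}. Therefore
\[M\ge(2r-1)\log_rn+cN^{1/64}-C'\log(2N)\]
for some $C'=C'(k)$. The function $cN^{1/64}-C'\log(2N)$ is bounded from below for $N\ge1$, which completes the proof.
\end{proof}

Theorem~\ref{thm:three} is the case $k=3$.

\section{Graphs with few cycle lengths}\label{sec:constr}

The matching upper bound comes from the direct analogue, for general $k$, of the construction of Bollob\'as and Brightwell~\cite{BB}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $d\ge1$, and let $T$ be the rooted tree in which every non-leaf vertex has degree $k$ and every leaf is at distance $d$ from the root. Form $G$ by adding a clique on $r$ new vertices and joining each of them to every leaf of $T$. Let $n=|V(G)|$, so that $n\ge r^d$.

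Count each edge of $T$ at its end nearer to the root, and each edge between $T$ and the clique at its leaf. This shows that $G$ has $r(n-r)+1+\binom r2=(k-1)n-\binom k2+1$ edges. Every vertex of $T$ has degree exactly $k$ in $G$. An induced subgraph of minimum degree at least $k$ must contain a vertex of $T$, and with each vertex of $T$ it contains all its neighbours. It is therefore the whole of $G$. So $G$ is degree $k$-critical.

The clique vertices on a cycle divide it into at most $r$ segments. Each segment is either an edge of the clique or has even length at most $2d+2$. Hence every cycle has length at most $r(2d+2)$, and every odd cycle has length at most $(r-1)(2d+2)+1$. The number of cycle lengths is thus at most
\[r(d+1)+(r-1)(d+1)\le(2k-3)(\log_{k-1}n+1).\qedhere\]
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

We have proved Conjecture~\ref{conj} and found the sharp lower bound, up to an additive constant, on the number of cycle lengths in degree $k$-critical graphs for every $k$. We made no attempt to optimize the constant $C_k$.

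The proof also shows that every degree $k$-critical graph has a cycle of length at least
\[2(k-1)\log_{k-1}n-O(\log\log n).\]
This is clear if $M\ge2r\log_rn$. Otherwise $N=O(\log^8n)$ in Proposition~\ref{prop:hubs}, and Lemma~\ref{lem:series}(i) gives $r\log_rn-O(\log\log n)$ cycle lengths of the same parity. For $k=3$ this recovers the theorem of Bollob\'as and Brightwell~\cite{BB}, and Section~\ref{sec:constr} shows that the leading term is correct for every $k$. Our way of removing the $\log\log n$ term gains short cycles, so it does not help with the following question.

\begin{problem}
Does every degree $k$-critical graph on $n$ vertices contain a cycle of length at least $2(k-1)\log_{k-1}n-O_k(1)$?
\end{problem}

By Proposition~\ref{prop:short} and~\eqref{eq:H}, for every fixed $N$, a sufficiently large degree $k$-critical graph has $\Omega(N^{1/8})$ cycle lengths of each parity that are at most $4N+2$. We do not expect this exponent to be optimal.

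\begin{problem}
Determine the supremum of those $c$ for which every degree 3-critical graph, of order sufficiently large in terms of $N$, has $\Omega(N^c)$ distinct cycle lengths that are at most $N$.
\end{problem}

A positive answer to \cite[Problem 6.1]{NPSz}, which asks whether every fixed even length at least 4 appears in all large degree 3-critical graphs, would show that this supremum is 1. Our methods count lengths without locating them, and they leave that problem open.

\begin{thebibliography}{99}

\bibitem{BB} B.~Bollob\'as and G.~Brightwell. Long cycles in graphs with no subgraphs of minimal degree 3. \emph{Annals of Discrete Mathematics}, 43:47--53, 1989.

\bibitem{BL} J.~A. Bondy and S.~C. Locke. Relative lengths of paths and cycles in 3-connected graphs. \emph{Discrete Mathematics}, 33:111--122, 1981.

\bibitem{BGS} M.~Buci\'c, L.~Gishboliner, and B.~Sudakov. Cycles of many lengths in Hamiltonian graphs. \emph{Forum of Mathematics, Sigma}, 10:e70, 2022.

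\bibitem{Bun} P.~Buneman. A note on the metric properties of trees. \emph{Journal of Combinatorial Theory, Series B}, 17:48--50, 1974.

\bibitem{DKMMZ} F.~Di Braccio, K.~Katsamaktsis, J.~Ma, A.~Malekshahian, and Z.~Zhao. Leaf-to-leaf paths and cycles in degree-critical graphs. \emph{Combinatorica}, 46:11, 2026. arXiv:2504.11656.

\bibitem{DW} A.~W.~M. Dress and W.~Wenzel. Valuated matroids. \emph{Advances in Mathematics}, 93:214--250, 1992.

\bibitem{EFGS} P.~Erd\H{o}s, R.~J. Faudree, A.~Gy\'arf\'as, and R.~H. Schelp. Cycles in graphs without proper subgraphs of minimum degree 3. \emph{Ars Combinatoria}, 25:195--201, 1988.

\bibitem{FO} A.~Fink and J.~A. Olarte. Presentations of transversal valuated matroids. arXiv:1903.08288, 2019.

\bibitem{GKS} A.~Gy\'arf\'as, J.~Koml\'os, and E.~Szemer\'edi. On the distribution of cycle lengths in graphs. \emph{Journal of Graph Theory}, 8:441--462, 1984.

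\bibitem{Huck} A.~Huck. Independent branchings in acyclic digraphs. \emph{Discrete Mathematics}, 199:245--249, 1999.

\bibitem{LEC} A.~Lempel, S.~Even, and I.~Cederbaum. An algorithm for planarity testing of graphs. In \emph{Theory of Graphs (Rome, 1966)}, pages 215--232. Gordon and Breach, 1967.

\bibitem{NPSz} L.~Narins, A.~Pokrovskiy, and T.~Szab\'o. Graphs without proper subgraphs of minimum degree 3 and short cycles. \emph{Combinatorica}, 37:495--519, 2017.

\bibitem{SV} B.~Sudakov and J.~Verstra\"ete. Cycle lengths in sparse graphs. \emph{Combinatorica}, 28:357--372, 2008.

\bibitem{Wu} P.-L. Wu. An upper bound on the number of edges of a 2-connected graph. \emph{Combinatorics, Probability and Computing}, 6:107--113, 1997.

\end{thebibliography}

\end{document}
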